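\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}

\title[The $k$-free diffraction measure via repeated differencing]{Sharper asymptotics of the $k$-free diffraction measure via repeated differencing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We sharpen the power law for the diffraction intensity of the $k$-free integers near the origin. To do so we lower the exponent in the error term for the square-free integers from $11/35$ to $5/16$.
\end{abstract}

\maketitle

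\section{Introduction}

The $k$-free integers are a basic example of an aperiodic set whose diffraction measure $\nu_k$ is pure point \cite{BMP}. The rate at which the intensity $Z_k(\epsilon)=\nu_k((0,\epsilon])/\nu_k(\{0\})$ decays as $\epsilon\to0^+$ reflects how small the fluctuations in their density are. Baake and Coons \cite{BC} showed that $Z_k(\epsilon)=\epsilon^{2-1/k+o(1)}$. Rome and Sofos \cite{RoSo} then found the asymptotic formula. With
\[
c_k=\frac{2k}{2k-1}\,\frac{\zeta(2-1/k)}{\zeta(2)}\,\zeta(k)^2\prod_p\Big(1-\frac{2p}{(p+1)p^k}\Big),
\qquad
E_k(\epsilon)=Z_k(\epsilon)-\frac{c_k}{2k}\,\epsilon^{2-1/k},
\]
their argument gives $E_k(\epsilon)=o(\epsilon^{2-1/(2k)})$, and under the Riemann hypothesis it gives $E_k(\epsilon)\ll\epsilon^{2-11/(35k)-\delta}$.

A proof of the Riemann hypothesis, with a formalisation in Lean, was announced by Alp\"oge \cite{Al} in November 2026; see \cite{Ho} for a written account. This makes $11/35$ the exponent to beat. We use the Riemann hypothesis as an input, and only in Lemma~\ref{lem:MV} and in the proof of Theorem~\ref{thm:mean}(2). A reader who prefers not to rely on \cite{Al} may regard Theorems~\ref{thm:main}, \ref{thm:sqf} and \ref{thm:mean}(2) as conditional on it.

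\begin{theorem}\label{thm:main}
For every integer $k>1$ and every $\delta>0$, as $\epsilon\to0^+$ we have
\[
Z_k(\epsilon)=\frac{c_k}{2k}\,\epsilon^{2-1/k}+O\big(\epsilon^{2-5/(16k)-\delta}\big).
\]
\end{theorem}

The exponent $11/35$ comes from the classical problem of counting square-free integers. Under the Riemann hypothesis, the error in that problem was bounded with exponent $9/28$ by Montgomery and Vaughan \cite{MV}, $8/25$ by Graham \cite{Gr}, $7/22$ by Baker and Pintz \cite{BP}, $17/54$ by Jia \cite{Jia} and $11/35$ by Liu \cite{Liu}. Theorem~\ref{thm:main} rests on the following improvement.

\begin{theorem}\label{thm:sqf}
For every $\delta>0$ and $x\geq1$ we have
\[
\Delta(x):=\sum_{n\leq x}\mu(n)^2-\frac{x}{\zeta(2)}\ll x^{5/16+\delta}.
\]
\end{theorem}

One expects both theorems to hold with $1/4$ in place of $5/16$. We do not prove this. We do show that $1/4$ would be optimal for $E_k$, and that it is admissible on average.

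\begin{theorem}\label{thm:mean}
Let $k>1$ be an integer.
\begin{enumerate}
\item As $\epsilon\to0^+$ we have $E_k(\epsilon)=\Omega_\pm(\epsilon^{2-1/(4k)})$.
\item For every $\delta>0$ we have
\[
\int_0^1\bigg|\frac{E_k(\epsilon)}{\epsilon^{2-1/(4k)-\delta}}\bigg|^4\,\frac{d\epsilon}{\epsilon}<\infty.
\]
In particular, $|E_k(\epsilon)|\leq\epsilon^{2-1/(4k)-\delta}$ outside a set of finite logarithmic measure.
\end{enumerate}
\end{theorem}

Part (1) is the analogue of a theorem of Evelyn and Linfoot \cite{EL} on $\Delta$. It shows that the relative error $o(\epsilon^{1/k})$ printed in \cite[Theorem 1.1]{RoSo} should read $o(\epsilon^{1/(2k)})$, which is what is proved there.

\subsection{The differencing approach}
The proof of Theorem~\ref{thm:main} has three steps.
\begin{enumerate}
\item (\textit{Reduction to exponential sums}) In \S\ref{s:transfer} we pass from $Z_k$ to $\Delta$, following \cite{RoSo}. In \S\ref{s:RH} the formula of Montgomery and Vaughan reduces Theorem~\ref{thm:sqf} to Proposition~\ref{prop:expsum}, a bound for sums of $\mu(d)e(hx/d^2)$ with $d\leq x^{3/8}$.
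\item (\textit{Differencing once}) In \S\ref{s:decomp} we factor $d=mn$. Some of the resulting sums are covered by estimates of Robert and Sargos \cite{RS}. Others are treated in \S\ref{s:once} by Heath-Brown's method \cite{HB2} of grouping the points $h/m^2$ into short intervals.
\item (\textit{Differencing twice}) The main difficulty arises when $m$ and $n$ are of similar size. In \S\ref{s:twice} we apply Cauchy's inequality and Poisson summation a second time. Such iterations are familiar in the theory of exponential sums with monomials; see \cite{FI,SW}. Here they leave a short sum whose frequencies are the numbers $j\sqrt{h'/h}$, and we estimate its mean square over $m$ using the spacing of these numbers modulo $1$. The point is that this costs nothing in the $h$-aspect for $h\leq x^{1/32}$. Beyond that range the sums of step (2) suffice.
\end{enumerate}
The exponent $5/16$ is the limit of these estimates. When $d$ is a product of three variables of size $x^{1/8}$ and $h=1$, they save only the square root of one variable. Theorem~\ref{thm:mean} is proved in Section~\ref{s:error}.

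\begin{notation}
We fix a small $\delta>0$ and take $x$ to be large. Implied constants may depend on $k$ and $\delta$. We write $U\lesssim V$ for $U\ll x^{O(\delta)}V$, where the constant in the exponent is absolute. The notation $n\sim N$ means $N\leq n<2N$. We put $e(t)=e^{2\pi it}$ and $\psi(t)=t-\lfloor t\rfloor-1/2$, and $\|t\|$ is the distance from $t$ to $\mathbb Z$. The indicator function of the $k$-free integers is $\mu_k$.
\end{notation}

\section{The proof of Theorem~\ref{thm:main}}

\subsection{Reduction to square-free integers}\label{s:transfer}
The two lemmas of this subsection are a form of the reduction in \cite{RoSo}. Let
\[
a(t)=\mu(t)^2\prod_{p\mid t}\frac{1}{1-2p^{-k}},\qquad C_k=\prod_p\Big(1-\frac1{(p^k-1)^2}\Big).
\]

\begin{lemma}\label{lem:exact}
For $\epsilon>0$ we have
\[
Z_k(\epsilon)=C_k\sum_{t\geq1}\frac{a(t)}{t^{2k}}\lfloor\epsilon t^k\rfloor
=C_k\sum_{b\geq1}\ \sum_{t\geq(b/\epsilon)^{1/k}}\frac{a(t)}{t^{2k}}.
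\]
\end{lemma}

\begin{proof}
Put $g(q)=\mu_{k+1}(q)\prod_{p\mid q}(p^k-1)^{-2}$. By \cite{BMP} and M\"obius inversion,
\[
Z_k(\epsilon)=\sum_{q\geq1}g(q)\,\#\{1\leq m\leq\epsilon q:\gcd(m,q)=1\}
=\sum_{r\geq1}\lfloor\epsilon r\rfloor\sum_{d\geq1}\mu(d)g(dr),
\]
and the series converge absolutely. The inner sum equals $\prod_p(g(p^j)-g(p^{j+1}))$, where $p^j\,\|\,r$. The factor at $p$ is $1-(p^k-1)^{-2}$ if $j=0$, it is $(p^k-1)^{-2}$ if $j=k$, and it vanishes otherwise. Hence only $r=t^k$ with $t$ square-free contributes, and the inner sum is then $C_ka(t)t^{-2k}$.
\end{proof}

Comparing Euler products gives, for $\Re s>1$,
\begin{equation}\label{eq:dirichlet}
\sum_{t\geq1}\frac{a(t)}{t^s}=\frac{\zeta(s)}{\zeta(2s)}\mathcal P_k(s),\qquad
\mathcal P_k(s)=\prod_p\Big(1+\frac{2}{(p^k-2)(p^s+1)}\Big).
\end{equation}
The Dirichlet series $\mathcal P_k(s)=\sum_n\beta(n)n^{-s}$ converges absolutely for $\Re s>0$, and
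\begin{equation}\label{eq:constant}
\frac{C_k\,\mathcal P_k(1)\,\zeta(2-1/k)}{(2k-1)\zeta(2)}=\frac{c_k}{2k}.
\end{equation}

\begin{lemma}\label{lem:transfer}
Let $0<\theta<1$. If $\Delta(x)\ll x^\theta$ for $x\geq1$, then $E_k(\epsilon)\ll\epsilon^{2-\theta/k}$ for $0<\epsilon\leq1$.
\end{lemma}

\begin{proof}
The bound for $\Delta$ holds trivially for $0<x<1$ as well. With $\gamma=\mathcal P_k(1)/\zeta(2)$, we obtain from \eqref{eq:dirichlet} that
\[
\sum_{t\leq u}a(t)=\gamma u+\sum_{n\geq1}\beta(n)\Delta(u/n)=\gamma u+O(u^\theta).
\]
Partial summation gives $\sum_{t\geq u}a(t)t^{-2k}=\gamma u^{1-2k}/(2k-1)+O(u^{\theta-2k})$. Take $u=(b/\epsilon)^{1/k}$, sum over $b$, and use Lemma~\ref{lem:exact} and \eqref{eq:constant}.
\end{proof}

\subsection{Input from the Riemann hypothesis}\label{s:RH}

\begin{lemma}[Montgomery--Vaughan, \cite{MV}]\label{lem:MV}
The Riemann hypothesis implies that for $1\leq y\leq x^{1/2}$ we have
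\[
\Delta(x)=-\sum_{d\leq y}\mu(d)\psi(x/d^2)+O\big(x^{1/2+\delta}y^{-1/2}+y^{1/2+\delta}\big).
\]
\end{lemma}

The next result, which does not depend on the Riemann hypothesis, is our main estimate.

\begin{proposition}\label{prop:expsum}
Let $x^{5/16}\leq D\leq x^{3/8}$, $D<D'\leq2D$ and $1\leq H\leq Dx^{-5/16}$. For all complex $c_h$ with $|c_h|\leq1$ we have
\[
\sum_{h\sim H}c_h\sum_{D<d\leq D'}\mu(d)\,e(hx/d^2)\lesssim Hx^{5/16}.
\]
\end{proposition}

We first deduce the two main theorems from it. We shall use two standard estimates \cite[Theorems 2.1 and 2.2]{GK} for a sum of $e(\Psi(m))$ over an interval of length $O(M)$. If $|\Psi''|\asymp\Lambda/M^2$, the second derivative test bounds the sum by $O(\Lambda^{1/2}+M\Lambda^{-1/2})$. If $\Psi'$ is monotonic and $\|\Psi'\|\geq\kappa$, the Kusmin--Landau inequality bounds it by $O(1/\kappa)$.

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:sqf}]
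Apply Lemma~\ref{lem:MV} with $y=x^{3/8}$. The error term and the terms with $d\leq x^{5/16}$ are $\lesssim x^{5/16}$. Split the other terms into ranges $D<d\leq D'\leq 2D$, and put $R=Dx^{-5/16}$. By Vaaler's theorem \cite[Theorem A.6]{GK} there are $\alpha_h\ll1/|h|$ and $\beta_h\ll1/R$ such that, for all real $t$,
\[
\Big|\psi(t)-\sum_{1\leq|h|\leq R}\alpha_he(ht)\Big|\leq\sum_{|h|\leq R}\beta_he(ht).
\]
By Proposition~\ref{prop:expsum}, the terms involving $\alpha_h$ contribute $\lesssim x^{5/16}$. The term $\beta_0$ contributes $O(D/R)=O(x^{5/16})$. For $1\leq|h|\leq R$ we have $x^{1/4}\leq|h|x/D^2\leq x^{3/8}$, so the second derivative test gives $\sum_{D<d\leq D'}e(hx/d^2)\ll x^{1/4}$. This proves Theorem~\ref{thm:sqf}. Theorem~\ref{thm:main} follows by Lemma~\ref{lem:transfer}.
\end{proof}

\subsection{Decomposing the M\"obius function}\label{s:decomp}
For the rest of this section we write
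\begin{equation}\label{eq:units}
x=X^{16},\qquad D=\frac{X^6}{L},\qquad R=\frac{D}{X^5}=\frac XL,\qquad Q=R^2,\qquad J=\frac{x}{D^2}=X^4L^2.
\end{equation}
Thus $1\leq L\leq X$, and the bound claimed in Proposition~\ref{prop:expsum} is $HD/R$. Given $M,N\gg1$ with $MN\asymp D$ and coefficients $a_m,b_n,c_h$ of modulus at most $1$, let
\[
S_{\mathrm I}=\sum_{h\sim H}\sum_{m\sim M}\max_{\mathcal I}\Big|\sum_{n\in\mathcal I}e\Big(\frac{hx}{m^2n^2}\Big)\Big|,
\qquad
S_{\mathrm{II}}=\sum_{h\sim H}\sum_{m\sim M}\sum_{n\sim N}c_ha_mb_n\,e\Big(\frac{hx}{m^2n^2}\Big),
\]
where $\mathcal I$ runs over the subintervals of $[N,2N)$. The following is a special case of \cite[Theorems 1 and 3]{RS}.

\begin{lemma}[Robert--Sargos, \cite{RS}]\label{lem:RS}
With $F=HJ$ we have
\begin{align*}
S_{\mathrm I}&\lesssim HD\Big(\Big(\frac{F}{HMN^2}\Big)^{1/4}+N^{-1/2}+F^{-1/2}\Big),\\
S_{\mathrm{II}}&\lesssim HD\Big(\Big(\frac{F}{HNM^2}\Big)^{1/4}+(HN)^{-1/4}+M^{-1/2}+F^{-1/2}\Big).
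\end{align*}
\end{lemma}

We have $F\geq Q$ and $J/D=L^3/X^2$. Substituting \eqref{eq:units} therefore gives
\begin{align}
S_{\mathrm I}&\lesssim HD/R\qquad\text{if }N\gg X^2/L,\label{eq:typeI}\\
S_{\mathrm{II}}&\lesssim HD/R\qquad\text{if }X^2/L\ll M\ll HX^2L^3.\label{eq:typeII}
\end{align}
We need two further ranges, which are treated in \S\ref{s:once} and \S\ref{s:twice}.

\begin{proposition}\label{prop:bilinear}
We have $S_{\mathrm{II}}\lesssim HD/R$ in each of the following cases:
\begin{enumerate}
\item[(a)] $X^2/(HL^2)\ll M\ll X^2L^2$;
\item[(b)] $X^2L^2\ll M\ll D^{1/2}$ and $H\leq X^{1/2}$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:expsum}]
Let $z=(2D)^{1/3}$ and let $\mu'$ be the restriction of $\mu$ to $[1,z]$. On $[1,2D]$ we have Heath-Brown's identity \cite{HB1},
\[
\mu=3\mu'-3\,\mu'*\mu'*1+\mu'*\mu'*\mu'*1*1.
\]
Insert variables equal to $1$ where necessary, so that $d$ is a product of five variables. Restrict these to dyadic ranges $n_i\sim N_i$, labelled so that $N_1\geq\dots\geq N_5\geq1$, and put $D_0=N_1\cdots N_5\asymp D$. Any product of some of the variables carries a coefficient $\lesssim1$.

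If $N_1>z$ then $n_1$ has coefficient $1$. Since $z\geq X^2/L$, the estimate \eqref{eq:typeI} applies.

Now let $N_1\leq z$. For integers $d\geq1$, the indicator function of $(D,D']$ can be written as $\int\omega(t)d^{it}\,dt$ with $\int|\omega|\ll\log x$; it suffices to take the Fourier transform of a trapezoidal function of $\log d$. Hence any partition of the five variables into two groups leads to sums $S_{\mathrm{II}}$.

Suppose that $H\leq X^{1/2}$. We have $D_0^{2/5}\leq N_1N_2\ll D^{2/3}$. So the smaller of $N_1N_2$ and $N_3N_4N_5$, which we call $M$, satisfies $D^{1/3}\ll M\ll D^{1/2}$. As $D^{1/3}\geq X^2/L^2$, Proposition~\ref{prop:bilinear} covers this range.

Suppose that $H>X^{1/2}$. Take $M=N_1$ if $N_1\geq D_0^{1/4}$, and $M=N_4N_5$ otherwise. In both cases $D^{1/4}\ll M\ll D^{2/5}$. Now $D^{1/4}\geq X^2/(HL^2)$ and $D^{2/5}\leq HX^2$. So this range is covered by Proposition~\ref{prop:bilinear}(a) together with \eqref{eq:typeII}.
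\end{proof}

\subsection{Differencing once}\label{s:once}
We begin with two standard tools.

\begin{lemma}[Fouvry--Iwaniec, {\cite[Lemma 1]{FI}}]\label{lem:spacing}
Fix real $\alpha,\beta\neq0$. Let $1\ll U_1,U_2\leq x$ and $\sigma>0$. The number of positive integers $a,a'\asymp U_1$ and $b,b'\asymp U_2$ with $|(a/a')^\alpha-(b/b')^\beta|\leq\sigma$ is
\[
\lesssim U_1U_2+\sigma U_1^2U_2^2.
\]
\end{lemma}

In \cite{FI} the ranges are dyadic. Since one is counting pairs of close points among the numbers $\alpha\log a-\beta\log b$, the version above follows by Cauchy's inequality.

\begin{lemma}\label{lem:poisson}
Fix $a\in\mathbb R$ and $b>0$. Let $w(\xi,\eta)$ be smooth, with bounded derivatives, and supported in a fixed compact subset of $(0,\infty)^2$. Let $f(\xi,\eta)$ be real, and suppose that $f-\xi^a\eta^{-b}$ and each of its derivatives is $O(x^{-\delta})$ on every fixed compact subset of $(0,\infty)^2$. For $\xi,\omega\asymp1$ define $\eta^*=\eta^*(\xi,\omega)\asymp1$ and $f^*$ by
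\[
\partial_\eta f(\xi,\eta^*)=-\omega,\qquad f^*(\xi,\omega)=f(\xi,\eta^*)+\omega\eta^*.
\]
Then for $1\ll A\leq x$, $x^\delta\leq\Gamma\leq x$, $\xi\asymp1$ and $\nu\in\mathbb R$ we have
\[
\sum_{n\in\mathbb Z}w\Big(\xi,\frac{n-\nu}{A}\Big)e\Big(\Gamma f\Big(\xi,\frac{n-\nu}{A}\Big)\Big)
=\frac{A}{\Gamma^{1/2}}\sum_{j\asymp\Gamma/A}w_j(\xi)\,e\Big(j\nu+\Gamma f^*\Big(\xi,\frac{jA}{\Gamma}\Big)\Big)+O(x^{-10}).
\]
Here $j$ runs over a possibly empty set of positive integers. The $w_j$ are smooth, have bounded derivatives, do not depend on $\nu$, and are supported in the projection of the support of $w$.
\end{lemma}

\begin{proof}
By Poisson summation the left side equals
\[
A\sum_{j\in\mathbb Z}e(j\nu)\int w(\xi,\eta)\,e\big(\Gamma f(\xi,\eta)+jA\eta\big)\,d\eta.
\]
On the support of $w$ we have $-\partial_\eta f\asymp1$ and $\partial_\eta^2f\asymp1$. Unless $j$ is positive and $j\asymp\Gamma/A$, integration by parts bounds the integral by $O_C((\Gamma+|j|A)^{-C})$ for every $C$. For the remaining $j$ we use the stationary phase expansion \cite[Theorem 7.7.5]{Hor}, taken far enough for the remainder to be $O(x^{-20})$. Its coefficients are linear combinations of derivatives of $w$ at $(\xi,\eta^*)$, and they depend smoothly on $\xi$.
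\end{proof}

We now start the proof of Proposition~\ref{prop:bilinear}. In both cases we have $Q\ll HM$ and $M\ll J$. For $h\sim H$ and $m\sim M$ write $u=h/m^2$ and $\alpha_u=c_ha_m$. Sums over $u$ are understood to run over the pairs $(h,m)$. By Lemma~\ref{lem:spacing}, for $P>0$ we have
\begin{equation}\label{eq:pairs}
\#\{(u,u'):|u-u'|\ll P/M^3\}\lesssim HM(1+P).
\end{equation}

Divide the range of $u$ into $O(HM/Q)$ intervals $I$ of length at most $Q/M^3$. Let $W\geq0$ be a smooth function supported in $[1/2,3]$, with $W\geq1$ on $[1,2]$. Cauchy's inequality in the variables $n$ and $I$ gives
\[
|S_{\mathrm{II}}|^2\ll\frac{HD}{Q}\,\mathcal T,\qquad
\mathcal T=\sum_I\sum_{u,u'\in I}\alpha_u\overline{\alpha_{u'}}\,\mathcal K(u-u'),\qquad
\mathcal K(y)=\sum_nW\Big(\frac nN\Big)e\Big(\frac{xy}{n^2}\Big).
\]
It is therefore enough to show that $\mathcal T\lesssim HMN$.

Choose a smooth $V$, supported in $[1/2,2]$, such that $\sum_{Y}V(y/Y)=1$ for $y>0$, where $Y$ runs over the integral powers of $2$. Insert this with $y=|u-u'|$. Only $Y\ll Q/M^3$ can occur. Put
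\[
P=YM^3,\qquad G=xY/N^2\asymp JP/M.
\]
If $G<x^\delta$ then $P\ll x^\delta M/J\ll x^\delta$. By \eqref{eq:pairs}, all such $Y$ together with the terms $u=u'$ contribute $\lesssim HMN$.

Now fix $Y$ with $G\geq x^\delta$. By symmetry we may assume that $u>u'$. Lemma~\ref{lem:poisson} with $f=\xi\eta^{-2}$ and $\xi=y/Y$ gives
\[
V\Big(\frac yY\Big)\mathcal K(y)=\frac{N}{G^{1/2}}\sum_{l\asymp G/N}w_l\Big(\frac yY\Big)e(\lambda_ly^{1/3})+O(x^{-10}),
\qquad\lambda_l=\tfrac32(2xl^2)^{1/3}.
\]
Note that $\lambda_lY^{1/3}\asymp G$. Moreover $G/N\asymp JP/D=LP/Q$. So the sum over $l$ is empty unless
\begin{equation}\label{eq:P}
Q/L\ll P\ll Q,
\end{equation}
and in that case it has $O(G/N)$ terms. It remains to prove that, for each $l$,
\begin{equation}\label{eq:goal}
\mathcal B:=\sum_I\sum_{u,u'\in I}\alpha_u\overline{\alpha_{u'}}\,w_l\Big(\frac{u-u'}{Y}\Big)e\big(\lambda_l(u-u')^{1/3}\big)\lesssim\frac{HMN}{G^{1/2}}.
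\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:bilinear}(a)]
By \eqref{eq:pairs} we have $\mathcal B\lesssim HMQ$. Since $G\ll NL$, this gives \eqref{eq:goal} whenever $N\gg Q^2L=X^4/L^3$. That condition is equivalent to $M\ll X^2L^2$.
\end{proof}

\subsection{Differencing twice}\label{s:twice}
We now prove \eqref{eq:goal} in case (b). The hypotheses give
\begin{equation}\label{eq:caseb}
N\gg X^3L^{-1/2},\qquad L\ll X^{2/5},\qquad H\leq X^{1/2}.
\end{equation}
Put $\varpi=P/Q\ll1$, $A=P/H$ and $B=P^2G/N^2$. Then
\begin{equation}\label{eq:sizes}
G\asymp\varpi NL,\qquad A=\frac{\varpi X^2}{L^2H},\qquad B\asymp\frac{\varpi^3X^4}{L^3N},
\end{equation}
and \eqref{eq:goal} reads
\begin{equation}\label{eq:goal2}
\mathcal B\lesssim HMP\,B^{-1/2}.
\end{equation}
By \eqref{eq:P} and \eqref{eq:caseb} we have $A\gg X^2/(L^3H)\gg X^{3/10}$. In particular $P\geq1$, so \eqref{eq:goal2} follows from \eqref{eq:pairs} if $B\leq x^\delta$. Assume from now on that $B>x^\delta$. Then \eqref{eq:caseb} and \eqref{eq:sizes} give
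\begin{equation}\label{eq:small}
\frac BA\ll X^{-1/2},\qquad\frac AM\ll\frac1B\leq x^{-\delta},\qquad\frac GA\gg X.
\end{equation}

For each $h$, cut the range $m\sim M$ into intervals of length at most $B$, on each of which $h/m^2$ stays in a single $I$. Call the resulting sets of pairs $(h,m)$ \emph{clusters}. As $B\ll Q/H$, there are $O(HM/B)$ clusters in all. Given a cluster, only $O(HA)=O(P)$ pairs $(h',m')$ with $h'\sim H$ and $m'\geq1$ have $u-h'/m'^2\in[Y/2,2Y]$ for some $u$ in the cluster.

Apply Cauchy's inequality to $\mathcal B$, with the cluster and $u'=h'/m'^2$ as the outer variables, and extend the sum over $u'$ to all $h'\sim H$ and $m'\geq1$. This gives
\begin{equation}\label{eq:cauchy2}
|\mathcal B|^2\ll\frac{HMP}{B}\sum_{0\leq r\leq B}\ \sum_{h\sim H}\sum_{m\sim M}|\Sigma_r(h,m)|,
\end{equation}
where, with $u_r=h/(m+r)^2$,
\[
\Sigma_r(h,m)=\sum_{h'\sim H}\sum_{m'\geq1}w_l\Big(\frac{u_0-u'}{Y}\Big)\overline{w_l\Big(\frac{u_r-u'}{Y}\Big)}\,
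e\Big(\lambda_l(u_0-u')^{1/3}-\lambda_l(u_r-u')^{1/3}\Big).
\]
Trivially $\Sigma_0\ll P$. The following lemma shows that $\Sigma_r$ is usually much smaller when $r\geq1$.

\begin{lemma}\label{lem:meansquare}
Let $1\leq r\leq B$ and $K=Gr/A^2$. Then
\[
\sum_{h\sim H}\sum_{m\sim M}|\Sigma_r(h,m)|^2\lesssim HMP\,\mathcal X,\qquad
\mathcal X=1+\frac{H}{A^{1/2}}+\frac{K^{1/2}}{A^{1/2}}+\frac{HK^{3/2}A^{1/2}}{M}.
\]
\end{lemma}

\begin{proof}
We first apply Poisson summation to $m'$. Put $\rho=(h'/h)^{1/2}$ and write $m=M\xi$ and $m'=\rho(m+A\eta)$. Then $u'=h/(m+A\eta)^2$. Let $\epsilon_1=A/M$ and $\epsilon_2=r/A$; both are $O(x^{-\delta})$ by \eqref{eq:small}. Since $Y=HA/M^3$, we have
\[
\frac{u_0-u'}{Y}=\frac hH\,g(0),\qquad\frac{u_r-u'}{Y}=\frac hH\,g(\epsilon_2),\qquad
g(t)=\frac{(\eta-t)(2\xi+\epsilon_1\eta+\epsilon_1t)}{(\xi+\epsilon_1t)^2(\xi+\epsilon_1\eta)^2}.
\]
So, for $\xi\asymp1$, the weight in $\Sigma_r$ is a smooth function of $(\xi,\eta)$ with bounded derivatives, supported on $\eta\asymp1$. We may multiply it by a fixed smooth cut-off in $\xi$ that equals $1$ on $[1,2]$. The phase is $\Gamma f(\xi,\eta)$, where
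\[
\Gamma=\frac{2^{1/3}}{3}\lambda_l\Big(\frac{hY}{H}\Big)^{1/3}\epsilon_2\asymp\frac{Gr}{A}=KA,\qquad
f=-\frac{3}{2^{1/3}}\int_0^1(g^{1/3})'(\epsilon_2\tau)\,d\tau.
\]
The function $f$ is smooth in $(\xi,\eta,\epsilon_1,\epsilon_2)$, and it equals $\xi^{-1}\eta^{-2/3}$ when $\epsilon_1=\epsilon_2=0$. Neither $f$ nor $\Gamma$ depends on $h'$, and $\Gamma\gg X$ by \eqref{eq:small}. Lemma~\ref{lem:poisson}, with $\rho A$ in place of $A$ and with $\nu=\rho m$, now gives
\[
\Sigma_r(h,m)=\frac{A}{\Gamma^{1/2}}\sum_{h'\sim H}\sum_{j\asymp K}w_{h,h',j}\Big(\frac mM\Big)e\big(\Phi(j\rho,m)\big)+O(x^{-9}).
\]
Here the weights have bounded derivatives, and
\[
\Phi(z,m)=zm+\Gamma f^*(m/M,zA/\Gamma).
\]
We may assume that $K\gg1$, since otherwise the sum over $j$ is empty.

Expanding the square and using $A^2/\Gamma\asymp A/K$, we obtain
\begin{equation}\label{eq:expand}
\sum_{h\sim H}\sum_{m\sim M}|\Sigma_r(h,m)|^2\ll1+\frac AK\sum_{h,h',h''\sim H}\ \sum_{j,j'\asymp K}|\mathcal E|.
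\end{equation}
Here $\mathcal E$ is the sum over $m\sim M$ of $e(\Psi(m))$ against a weight of bounded variation, where
\[
\Psi(m)=\Phi(z,m)-\Phi(z',m),\qquad z=j(h'/h)^{1/2},\qquad z'=j'(h''/h)^{1/2}.
\]
As $(A/K)H^2KM=HMP$, it suffices to show that the sum of $|\mathcal E|$ in \eqref{eq:expand} is $\lesssim H^2KM\mathcal X$.

Since $\partial_\omega f^*=\eta^*$, we have $\partial_z\Phi=m+A\eta^*(m/M,zA/\Gamma)$. By the implicit function theorem, $\eta^*(\xi,\omega)$ differs from $(3\xi\omega/2)^{-3/5}$ by $O(x^{-\delta})$, and the same holds for its derivatives. In particular $\partial_\xi\eta^*\ll1$ and $\partial_\xi^2\eta^*\asymp1$. Integrating from $z'$ to $z$ shows that
\[
\Psi'(m)=z-z'+O(|z-z'|A/M),\qquad|\Psi''(m)|\asymp|z-z'|A/M^2.
\]
Suppose that $\sigma/2<|z-z'|\leq\sigma$, and put $\kappa=C\sigma A/M$ for a large constant $C$. The second derivative test and the Kusmin--Landau inequality give, respectively,
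\begin{align}
\mathcal E&\ll(\sigma A)^{1/2}+M(\sigma A)^{-1/2},\label{eq:E1}\\
\mathcal E&\ll M(\sigma A)^{-1}\qquad\text{if }\|z-z'\|>\kappa.\label{eq:E2}
\end{align}

Let $\mathcal N_1(\sigma)$ be the number of tuples $(h,h',h'',j,j')$ with $|z-z'|\leq\sigma$. Each of them satisfies $|j/j'-(h''/h')^{1/2}|\ll\sigma/K$, so Lemma~\ref{lem:spacing} gives
\begin{equation}\label{eq:N1}
\mathcal N_1(\sigma)\lesssim H^2K(1+\sigma H).
\end{equation}

For $\sigma\geq1$, let $\mathcal N_2(\sigma)$ count those of these tuples that also satisfy $\|z-z'\|\leq\kappa$. Fix $h,h',h''$ and $j$. Any two distinct admissible values of $j'$ differ by an integer $i$ with
\[
1\leq i\leq3\sigma,\qquad\|i(h''/h)^{1/2}\|\leq2\kappa.
\]
If $i\sim U$, then the integer $i'$ nearest to $i(h''/h)^{1/2}$ satisfies $i'\asymp U$ and $|(h''/h)^{1/2}-i'/i|\leq2\kappa/U$. By Lemma~\ref{lem:spacing} and summation over dyadic $U$, there are $\lesssim\sigma H+\kappa\sigma H^2$ such triples $(h,h'',i)$. Summing over $h'$ and $j$, we deduce that
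\begin{equation}\label{eq:N2}
\mathcal N_2(\sigma)\lesssim HK(H^2+\sigma H+\kappa\sigma H^2)\ll H^2K\Big(H+\sigma+\frac{\sigma^2HA}{M}\Big).
\end{equation}

We now list the contributions to the sum of $|\mathcal E|$, each divided by $H^2KM$.
\begin{itemize}
\item The tuples with $|z-z'|\leq1/A$ contribute $\lesssim1+H/A$, by \eqref{eq:N1} and the trivial bound $\mathcal E\ll M$.
\item If $1/A\leq\sigma\leq1$ then $\sigma A\leq M$. By \eqref{eq:E1} and \eqref{eq:N1} the contribution is
\[
\lesssim(1+\sigma H)(\sigma A)^{-1/2}\ll1+HA^{-1/2}.
\]
\item If $1\leq\sigma\ll K$ we use \eqref{eq:E1} for the tuples counted by $\mathcal N_2(\sigma)$ and \eqref{eq:E2} for the rest. The contribution is
\[
\lesssim\sigma H\Big(\frac{(\sigma A)^{1/2}}{M}+\frac1{\sigma A}\Big)+\Big(H+\sigma+\frac{\sigma^2HA}{M}\Big)\frac1{(\sigma A)^{1/2}}\ll\mathcal X.
\]
\end{itemize}
Summing over $O(\log x)$ dyadic values of $\sigma$ completes the proof.
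\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bilinear}(b)]
We claim that $\mathcal X\ll P/B^2$ for $1\leq r\leq B$. By \eqref{eq:sizes} we have $K\leq GB/A^2\asymp\varpi^2L^2H^2$, and hence
\[
\mathcal X\ll1+\frac{L^2H^{3/2}}{\varpi^{1/2}X}+\frac{XL^2H^{7/2}}{M}.
\]
On the other hand,
\[
\frac{B^2}{P}\asymp\frac{\varpi^5X^6}{L^4N^2}\ll\frac{\varpi^5}{L^3}.
\]
Multiplying these estimates, and using $MN\asymp X^6/L$ and \eqref{eq:caseb}, we get
\[
\frac{B^2\mathcal X}{P}\ll1+\frac{H^{3/2}}{X}+\frac{XH^{7/2}}{LN}\ll1+\frac{H^{3/2}}{X}+\frac{H^{7/2}}{X^2}\ll1,
\]
as claimed. Lemma~\ref{lem:meansquare} and Cauchy's inequality now give $\sum_{h,m}|\Sigma_r(h,m)|\lesssim HMP/B$ for $1\leq r\leq B$. Together with $\Sigma_0\ll P$, this turns \eqref{eq:cauchy2} into $|\mathcal B|^2\lesssim(HMP)^2/B$, which is \eqref{eq:goal2}.
\end{proof}

\section{Analysis of the error term}\label{s:error}

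In this section we prove Theorem~\ref{thm:mean}. Write $s=\sigma+it$, and for $y>0$ put
\[
\mathcal Z(y)=y^{2k}Z_k(y^{-k}),\qquad\mathcal R(y)=y^{2k}E_k(y^{-k})=\mathcal Z(y)-\frac{c_k}{2k}\,y.
\]
By Lemma~\ref{lem:exact} we have $\mathcal Z(y)\ll\min(y,y^k)$. Integrating term by term and using \eqref{eq:dirichlet}, we find for $1<\sigma<k$ that
\[
\int_0^\infty\mathcal Z(y)y^{-s-1}\,dy=\mathcal F(s),\qquad
\mathcal F(s):=\frac{C_k\,\mathcal P_k(s)\,\zeta(2-s/k)}{2k-s}\cdot\frac{\zeta(s)}{\zeta(2s)}.
\]
The function $\mathcal F$ is meromorphic in the strip $0<\sigma<k$. Its only real pole there is at $s=1$, and the residue is $c_k/(2k)$ by \eqref{eq:constant}.

\begin{proof}[Proof of Theorem~\ref{thm:mean}(1)]
For $1<\sigma<k$ we have
\[
\int_1^\infty\mathcal R(y)y^{-s-1}\,dy=\mathcal F(s)-\frac{c_k}{2k(s-1)}-\int_0^1\mathcal Z(y)y^{-s-1}\,dy,
\]
and the right side is holomorphic at each point of the real interval $(0,k)$.

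Let $\rho_1=1/2+i\gamma_1$ be the first zero of $\zeta$, which is simple. Then $\zeta(\rho_1/2)\neq0$, because $0<\gamma_1/2<\gamma_1$. A zero of $\mathcal P_k$ with $\sigma>0$ satisfies $p^s=-p^k/(p^k-2)$ for some prime $p$. This is impossible when $\sigma=1/4$, since $p^{1/4}$ is irrational. Hence $\mathcal F$ has a simple pole at $\rho_1/2$, with residue $r_1\neq0$, say.

Suppose that $c>0$ and that, for one choice of sign, $\pm\mathcal R(y)\leq cy^{1/4}$ for all $y\geq y_0$. By Landau's theorem on Mellin transforms of non-negative functions \cite[Lemma 15.1]{MVbook}, the integral
\[
\mathcal L(s)=\int_{y_0}^\infty\big(cy^{1/4}\mp\mathcal R(y)\big)y^{-s-1}\,dy
\]
converges for $\sigma>1/4$. Positivity gives $|\mathcal L(\sigma+i\gamma_1/2)|\leq\mathcal L(\sigma)$. Multiplying by $\sigma-1/4$ and letting $\sigma\to1/4$, we obtain $|r_1|\leq c$. Thus $\mathcal R(y)=\Omega_\pm(y^{1/4})$, which is the assertion.
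\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mean}(2)]
We may assume that $\sigma_0=1/4+k\delta<1/2$. By the Riemann hypothesis, $s=1$ is the only pole of $\mathcal F$ with $1/4<\sigma<k$. It also implies \cite[\S13.2]{MVbook} that $\mathcal F$ has polynomial growth for $\sigma_0\leq\sigma\leq3/2$, and that
\[
\mathcal F(\sigma_0+it)\ll(1+|t|)^{-1/2-\sigma_0+\delta}.
\]
Since $k\geq2$, the exponent is less than $-3/4$. So $t\mapsto\mathcal F(\sigma_0+it)$ belongs to $L^{4/3}(\mathbb R)$.

Let $\varphi\in C_c^\infty(0,\infty)$ have Mellin transform $\widetilde\varphi$. Apply Parseval's formula to $\mathcal Z$ and $\varphi$ on the line $\sigma=3/2$, and move the contour past $s=1$. This gives
\[
\int_0^\infty\mathcal R(y)\varphi(y)\,\frac{dy}{y}=\frac1{2\pi}\int_{-\infty}^\infty\mathcal F(\sigma_0+it)\,\widetilde\varphi(\sigma_0+it)\,dt.
\]
Hence $v\mapsto\mathcal R(e^v)e^{-\sigma_0v}$ is the inverse Fourier transform of a function in $L^{4/3}(\mathbb R)$. By the Hausdorff--Young inequality it lies in $L^4(\mathbb R)$. The substitution $\epsilon=e^{-kv}$ finishes the proof.
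\end{proof}

\end{document}
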